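\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ka}{K\"ahler}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Twisted cohomology of manifolds with a shell]{Twisted Cohomology and Fundamental Groups of complex manifolds with a global pseudoconvex shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

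\begin{document}

\begin{abstract}
A shell in a compact complex manifold is a non-separating strictly pseudoconvex hypersurface. Kato manifolds and locally conformally \Ka\ (LCK) manifolds with potential contain one. We prove that, in dimension at least three, the monodromy of a shell in degree one is an extension of an isogeny of an abelian variety by a transformation of finite order. Conversely, we attach an LCK manifold with a shell to every \'etale endomorphism of a projective manifold. This determines the possible twisted first Betti numbers at all $\lambda\neq\pm1$: the value $b>0$ occurs if and only if $\lambda$ is an algebraic integer and either $b$ is even or $\QQ(\lambda)$ contains a CM field. As applications, we obtain LCK manifolds from all number fields and LCK manifolds with solvable non-polycyclic fundamental group, and we classify the closed orientable $3$-manifolds whose group is that of a manifold with a shell.
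\end{abstract}
\maketitle

\section{Introduction}

Compact complex manifolds containing a non-separating strictly pseudoconvex hypersurface, which we call a \emph{shell}, were introduced by Ma.~Kato in \cite{ka1} and \cite{ka2}. They are central to non-\Ka\ geometry. According to the recent preprint \cite{gss}, every minimal surface of class VII with $b_2>0$ has a spherical shell. In higher dimension, the locally conformally \Ka\ (LCK) manifolds listed in the survey \cite{os} form three families: the manifolds with potential, the Kato manifolds and the Oeljeklaus-Toma (OT) manifolds of \cite{ot}. The members of the first two families have shells.

The basic topological invariant of an LCK manifold is its cohomology twisted by multiples of the Lee class. For the Lee class itself, it vanishes on Vaisman manifolds \cite{llmp} and on manifolds with potential \cite{ov}. Kato manifolds, whose LCK metrics were found by M.~Brunella \cite{br} and in \cite{iop}, have infinite cyclic fundamental group, so no non-trivial twist has cohomology in degree one. On Inoue surfaces and OT manifolds, by contrast, A.~Otiman \cite{oti} and N.~Istrati and A.~Otiman \cite{io} found twisted cohomology at non-unitary characters given by units of a number field. The fields allowed by an LCK metric have only one complex place \cite{dv}. On a compact \Ka\ manifold, isolated jumps occur only at torsion characters \cite{wa}. One would like to know what replaces this rule in LCK geometry, and whether arithmetic is a peculiarity of OT manifolds.

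We answer these questions in degree one for all manifolds with a shell of dimension at least three. A shell defines an infinite cyclic covering $\hat X\to X$, and the twisted first cohomology is governed by the monodromy $T$ acting on $H^1(\hat X,\QQ)$. Theorem \ref{thmA}, which requires no metric, states that \emph{modulo a subspace on which it has finite order, $T$ is induced by an isogeny of an abelian variety}. Theorem \ref{thmB} states that \emph{the mapping torus of any \'etale endomorphism of any projective manifold has the fundamental group of an LCK manifold with a shell}. Together they lead to Theorem \ref{thmC}: \emph{an invertible rational matrix without eigenvalues $\pm1$ is the monodromy of a shell if and only if its eigenvalues are algebraic integers and, for each eigenvalue $\lambda$ such that $\QQ(\lambda)$ contains no CM field, the Jordan blocks of $\lambda$ come in equal pairs}. Each such matrix is realized on an LCK manifold.

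Theorem \ref{thmA} is proved in Section 3. As in Kato's work, we fill the shell and obtain a contraction of an isolated singularity. Hodge theory deals with the weight one part of the cohomology of the exceptional divisor. The main point is that the contraction cannot expand the weight zero part. This is close in spirit to the non-expansion property found by W.~Gignac and M.~Ruggiero \cite{gr} for valuations on surface singularities. Our argument works in every dimension and rests on a gradient estimate for negative plurisubharmonic functions. Theorem \ref{thmB} is proved in Section 4, by constructing a singularity which reappears on one of its own blow-ups. Surface singularities with such a property are very special \cite{ffr}, whereas ours have an arbitrary projective manifold as exceptional set. The arithmetic is carried out in Section 5.

Section 6 gathers the applications. We decide which mapping tori of endomorphisms of $\ZZ^d$ without eigenvalues $\pm1$ are fundamental groups of manifolds with a shell (Corollary \ref{metab}). We obtain an LCK manifold from every unit of every number field, as well as LCK manifolds outside the three families above (Example \ref{ex}). Finally, we prove a counterpart of the theorem of A.~Dimca and A.~Suciu \cite{ds} on \Ka\ groups: the group of a closed orientable $3$-manifold is the fundamental group of a manifold with a shell if and only if the $3$-manifold fibers over the circle with periodic monodromy (Theorem \ref{thmD}). We stress that our restrictions use the shell, and we do not prove them for LCK manifolds which have none.

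\section{Preliminaries}

\subsection{Manifolds with a shell}

Let $X$ be a compact connected complex manifold of dimension $n\geq3$. A \emph{shell} in $X$ is a compact connected strictly pseudoconvex real hypersurface $\Sigma$ with connected complement. Cutting $X$ along $\Sigma$, we get a manifold $C$ with a pseudoconvex boundary component $\Sigma_+$ and a pseudoconcave one $\Sigma_-$. The class dual to $\Sigma$ defines an infinite cyclic covering
\[
\hat X=\bigcup_{j\in\ZZ}\gamma^jC,\qquad \gamma(\Sigma_+)=\Sigma_-,
\]
where $\gamma$ generates the deck group. We identify $\Sigma$ with $\Sigma_+$.

Since $n\geq 3$, the theorem of Rossi and Andreotti-Siu (\cite{ro}, \cite{as}) shows that $\Sigma$ bounds, on its pseudoconvex side, a compact normal complex space $S$ with Stein interior and finitely many singular points. Gluing $S$ to $C$ along $\Sigma_-$ gives a second filling of $\Sigma$. By the Hartogs theorem, its Remmert reduction is again $S$. We thus have a map $C\cup S\to S$ which is an isomorphism over the complement of a finite set. Its restriction to $S$ is a holomorphic map
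\[
g:S\rightarrow \operatorname{int}S,
\]
injective outside a proper analytic subset. Repeating the construction, we get for each $j\geq1$ a map
\begin{equation}\label{tower}
C\cup\gamma C\cup\ldots\cup\gamma^{j-1}C\cup S\rightarrow S,
\end{equation}
which is an isomorphism over the complement of a finite set $P_j$ and equals $g^j$ on $S$.

\begin{lemma}\label{contr}
The iterates $g^j$ converge uniformly to a point $p$ fixed by $g$.
\end{lemma}
\begin{proof}
The iterates form a normal family on $\operatorname{int}S$. Choose $j_1<j_2<\ldots$ such that $g^{j_i}\to h$ and $g^{j_{i+1}-j_i}\to h'$. Then $h'\circ h=h$. The fixed points of $h'$ form a compact analytic subset of a Stein space, hence a finite set, so $h$ is a constant $p$. The convergence is uniform on $g(S)$, and the sets $g^j(S)$ decrease, so they shrink to $p$.
\end{proof}

\subsection{Resolutions}

A proper modification between complex manifolds induces an isomorphism of fundamental groups, and restriction to the complement of a proper analytic subset is injective on $H^1$. Consequently, meromorphic maps of generically maximal rank between manifolds of the same dimension act functorially on $H^1(\,\cdot\,,\ZZ)$.

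Let $P\subset S$ be a finite set containing $p$ and the singular points. We fix a resolution $\mu:W\to S$, composed of blow-ups with centers over $P$, such that $\mu^{-1}(P)$ is a simple normal crossing divisor. Its components $E_i$ are projective, and there are integers $a_i>0$ such that $H:=-\sum a_iE_i$ is $\mu$-ample. The following facts are classical.

\begin{lemma}\label{top}
\begin{enumerate}
\item The form $D\mapsto D^2\cdot H^{n-2}$ is negative definite on $\bigoplus\RR E_i$.
\item Up to homotopy, $S\setminus P$ is obtained from $\Sigma$ by attaching cells of dimension at least $n$.
\item For any resolution $W'$ of $S$, the restriction $H^1(W',\QQ)\to H^1(\Sigma,\QQ)$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Q_{ij}=a_ia_jE_i\cdot E_j\cdot H^{n-2}$. Then $Q_{ij}\geq0$ for $i\neq j$, and $c_i:=\sum_jQ_{ij}=-a_i(H|_{E_i})^{n-1}<0$. Thus (1) follows from
\[
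\sum_{i,j} Q_{ij}x_ix_j=\sum_ic_ix_i^2-\sum_{i<j}Q_{ij}(x_i-x_j)^2 .
\]
The manifold $S\setminus P$ has a strictly plurisubharmonic Morse function which is constant and maximal on $\Sigma$ and tends to $-\infty$ at $P$. Its critical points have index at most $n$. Applying Morse theory to its opposite gives (2).

It is enough to prove (3) for $W$. In the exact sequence
\[
0\rightarrow H^1(W,\QQ)\rightarrow H^1(S\setminus P,\QQ)\rightarrow\textstyle\bigoplus\QQ E_i\rightarrow H^2(W,\QQ)
\]
the last map is injective by (1), and $H^1(S\setminus P,\QQ)=H^1(\Sigma,\QQ)$ by (2).
\end{proof}

\subsection{Twisted cohomology}

For $\lambda\in\CC^*$, let $H^\bullet(X,\lambda)$ be the cohomology of the complex of forms $\alpha$ on $\hat X$ with $\gamma^*\alpha=\lambda\alpha$. This is the cohomology of $d_\theta=d-\theta\wedge\cdot$ on $X$, for $[\theta]$ a suitable complex multiple of the class dual to $\Sigma$. We call
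\[
T:=\gamma^*\quad\text{acting on}\quad V:=H^1(\hat X,\QQ)
\]
the \emph{monodromy} of the shell. The Wang sequence of the covering gives
\begin{equation}\label{wang}
H^1(X,\lambda)\cong\ker(T-\lambda)\subset V\otimes\CC\qquad\text{for }\lambda\neq1.
\end{equation}
Let $\hat g=\mu^{-1}\circ g\circ\mu$, a meromorphic self-map of $W$, and let $\phi=\hat g^*$ be its action on $H^1(W,\QQ)$.

\begin{lemma}\label{inv}
Restriction to $\Sigma$ identifies $V$ with $\bigcap_j\operatorname{Im}\phi^j\subset H^1(W,\QQ)=H^1(\Sigma,\QQ)$, and $T$ with $\phi$. In particular, $V$ is finite dimensional.
\end{lemma}
\begin{proof}
The manifold $W^+=C\cup W$, glued along $\Sigma_-$, is a resolution of $S$. By Lemma \ref{top}, $H^1(W^+)=H^1(\Sigma_+)$ and $H^1(W)=H^1(\Sigma_-)$. The second equality and the Mayer-Vietoris sequence give $H^1(W^+)=H^1(C)$. Hence a class $a$ on $\Sigma_+$ has a unique extension to $C$, and this extension restricts to $\phi(a)$ on $\Sigma_-\cong\Sigma$. It follows that $V$ is the space of sequences $(a_j)_{j\in\ZZ}$ in $H^1(\Sigma)$ with $a_{j+1}=\phi(a_j)$, and that $T$ is the shift.
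\end{proof}

\subsection*{Notation}
Manifolds with a shell always have dimension at least three. An LCK metric is a Hermitian form $\Omega$ with $d\Omega=\theta\wedge\Omega$ and $d\theta=0$, and $[\theta]$ is its Lee class. We write psh for plurisubharmonic, and put $E:=\mu^{-1}(p)=E_1\cup\ldots\cup E_l$. A vector bundle is identified with its total space, and its base with the zero section. A CM field is a totally imaginary quadratic extension of a totally real number field.

\section{The monodromy of a shell}

The aim of this section is the following result:

\begin{theorem}\label{thmA}
Let $X$ be a compact complex manifold with a shell, and let $(V,T)$ be its monodromy.
\begin{enumerate}
\item There are a $T$-invariant subspace $V_0\subset V$ on which $T$ has finite order, an abelian variety $A$ and an isogeny $f:A\to A$ such that $(V/V_0,T)\cong(H^1(A,\QQ),f^*)$.
\item If $\gamma^*$ has finite order on the subspace of $H^2(\hat X,\QQ)$ spanned by the cup products of elements of $V$, then $T$ has finite order on $V$.
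\end{enumerate}
\end{theorem}

We begin by localizing at $p$. Since $g(p)=p$, the map $\hat g$ acts on $H^1(E,\ZZ)=\varinjlim H^1(U,\ZZ)$, where $U$ runs over the neighborhoods of $E$. We denote this action by $\phi_E$. By \cite{de}, $H^1(E,\QQ)$ has a mixed Hodge structure with weights $0$ and $1$. Its weight zero part is
\[
K_0:=\ker\Big(H^1(E,\QQ)\rightarrow\bigoplus_{i=1}^lH^1(E_i,\QQ)\Big),
\]
and the quotient by $K_0$ is a polarizable Hodge structure of type $(1,0)+(0,1)$.

\begin{lemma}\label{loc}
The map $\phi_E$ is a morphism of mixed Hodge structures, and restriction to $E$ identifies $(V,T)$ with $(\bigcap_j\operatorname{Im}\phi_E^j,\phi_E)$.
\end{lemma}
\begin{proof}
Let $\nu:W'\to W$ be a composition of blow-ups such that $h=\hat g\circ\nu$ is holomorphic near the projective variety $E'=\nu^{-1}(E)$. Since $\mu h=g\mu\nu$, we have $h(E')\subset E$. The map $\nu^*:H^1(E)\to H^1(E')$ is an isomorphism, being the limit of the isomorphisms $H^1(U)\to H^1(\nu^{-1}U)$. So $\phi_E=(\nu^*)^{-1}h^*$ is a morphism of mixed Hodge structures.

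Let $U$ be a neighborhood which deformation retracts onto $E$. By Lemma \ref{contr}, some $\hat g^j$ maps $W$ into $U$, and so defines $s:H^1(E)\to H^1(W)$. If $r:H^1(W)\to H^1(E)$ is the restriction, then $r\phi=\phi_Er$, $sr=\phi^j$ and $rs=\phi_E^j$. Hence $r$ is an isomorphism between the eventual images of $\phi$ and $\phi_E$, and we conclude by Lemma \ref{inv}.
\end{proof}

Next, we show that the classes of weight zero can be expressed by logarithmic derivatives of psh functions.

\begin{lemma}\label{rep}
Let $a\in K_0$. There are a neighborhood $U$ of $E$ to which $a$ extends, and negative psh functions $u_0,\ldots,u_l$ on $U$, smooth outside $E$, such that $a|_{U\setminus E}$ is represented by a form
\[
\beta=\sum_{k=0}^lb_k\frac{du_k}{u_k}
\]
with smooth bounded coefficients $b_k$.
\end{lemma}
\begin{proof}
Let $s_i$ be the canonical section of $\OO(E_i)$. On a relatively compact neighborhood of $E$, choose metrics on these bundles such that $|s_i|<1$ and the induced metric on $\OO(H)$ has positive curvature. Put $\ell_i=\log|s_i|^2$. For small $\epsilon>0$, the functions
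\[
u_0=\sum_{i=1}^la_i\ell_i,\qquad u_i=u_0+\epsilon\ell_i\quad(1\leq i\leq l)
\]
are negative and psh. Outside $E$, the functions $\tau_i=\ell_i/u_0$ are positive and satisfy $\sum a_i\tau_i=1$. In particular they are bounded, and we have
\begin{equation}\label{dtau}
d\tau_i=\frac{1+\epsilon\tau_i}{\epsilon}\Big(\frac{du_i}{u_i}-\frac{du_0}{u_0}\Big).
\end{equation}
Let $\delta=1/(2\sum a_i)$, so that at each point some $\tau_i$ is at least $2\delta$. Take a smooth function $\kappa$ which vanishes on $(-\infty,\delta]$ and is positive elsewhere, and set $\rho_i=\kappa(\tau_i)/\sum_j\kappa(\tau_j)$. The denominator is bounded away from zero. So each $d\rho_i$ is a combination of the $d\tau_j$ with bounded coefficients.

Now represent $a$ by a closed form $\alpha$ near $E$. As $a$ vanishes on $E_i$, we have $\alpha=dh_i$ on a neighborhood $U_i$ of $E_i$, with $h_i$ bounded. Let $U=\{u_0<-c\}$. On the support of $\rho_i$ in $U\setminus E$ we have $\ell_i\leq\delta u_0<-\delta c$, so this support lies in $U_i$ if $c$ is large. Then
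\[
\beta:=\alpha-d\Big(\sum_i\rho_ih_i\Big)=-\sum_ih_i\,d\rho_i
\]
is defined on $U\setminus E$, and has the required form by \eqref{dtau}.
\end{proof}

\begin{lemma}\label{bounded}
For every $a\in K_0$, the sequence $(\phi_E^ja)_{j\geq0}$ is bounded in $H^1(E,\RR)$.
\end{lemma}
\begin{proof}
We use the following estimate. If $u$ is a negative subharmonic function on a ball of $\CC^n$, smooth outside a proper analytic subset, and $\eta$ is a test function, then
\begin{equation}\label{cacc}
\int\eta^2\frac{|\nabla u|^2}{u^2}\leq4\int|\nabla\eta|^2 .
\end{equation}
For smooth $u$, integrating $\int\eta^2\Delta u/u\leq0$ by parts bounds the left hand side by $2\int|\eta|\,|\nabla\eta|\,|\nabla u|/|u|$, and one applies the Cauchy-Schwarz inequality. The general case follows by convolution and Fatou's lemma. What matters is that the right hand side does not depend on $u$.

Take $U$, $u_k$ and $\beta$ as in Lemma \ref{rep}. For all large $j$, $\hat g^j$ maps $W$ into $U$. The class $a^{(j)}=(\hat g^j)^*a\in H^1(W,\RR)$ then restricts to $\phi_E^ja$ on $E$. Let $Z_j\subsetneq W$ be the analytic set formed by the indeterminacy locus of $\hat g^j$ and the preimage of $E$. The functions $u_k\circ\hat g^j$ are smooth, negative and psh on $W\setminus Z_j$, hence extend to psh functions on $W$. On $W\setminus Z_j$, the class $a^{(j)}$ is represented by
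\[
\beta_j=\sum_k(b_k\circ\hat g^j)\,\frac{d(u_k\circ\hat g^j)}{u_k\circ\hat g^j}.
\]
By \eqref{cacc}, the forms $\beta_j$ are bounded in $L^2$ on every compact subset of $\operatorname{int}W$, uniformly in $j$.

Let $c$ be an embedded loop in $\operatorname{int}W$, with a compact tubular neighborhood $S^1\times B$, where $B$ is a ball of real dimension $2n-1$. As $Z_j$ has real dimension at most $2n-2$, almost all loops $S^1\times\{y\}$ avoid it, and $\beta_j$ has integral $\langle a^{(j)},c\rangle$ on each of these. Averaging over $y$, we bound $|\langle a^{(j)},c\rangle|$ by a fixed multiple of the $L^1$ norm of $\beta_j$ on $S^1\times B$. Thus all the periods of the $a^{(j)}$ are bounded.
\end{proof}

By Lemma \ref{loc}, $V$ is a mixed Hodge substructure of $H^1(E,\QQ)$. Let $V_0=V\cap K_0$, and let $F^1\subset V\otimes\CC$ be the first step of the Hodge filtration. We have a $T$-invariant decomposition
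\begin{equation}\label{dec}
V\otimes\CC=(V_0\otimes\CC)\oplus F^1\oplus\overline{F^1}.
\end{equation}

\begin{lemma}\label{cup}
If $0\neq a\in F^1$, then $a\cup\bar a\neq0$ in $H^2(\hat X,\CC)$.
\end{lemma}
\begin{proof}
View $a$ as a class on $W$. It restricts to a holomorphic $1$-form $\omega_i$ on each component $E_i$ of $E$, and these forms are not all zero. Suppose that $a\cup\bar a$ vanishes on $\hat X$. It then vanishes on $\Sigma$, and so on $S\setminus P$, by Lemma \ref{top}(2) and $n\geq3$. Hence $\sqrt{-1}\,a\cup\bar a$ is the class in $W$ of a real divisor $D$ supported on $\mu^{-1}(P)$. Since $(a\cup\bar a)^2=0$, we get
\[
D^2\cdot H^{n-2}=-\sum_ia_i\,(D^2\cdot H^{n-3}\cdot E_i)=0 .
\]
By Lemma \ref{top}(1), $D=0$. So $\int_{E_i}\sqrt{-1}\,\omega_i\wedge\overline\omega_i\wedge H^{n-2}=0$ for $1\leq i\leq l$, and all the $\omega_i$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
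As $\phi_E$ preserves $H^1(E,\ZZ)$, the eigenvalues of $T$ are non-zero algebraic integers. By Lemma \ref{bounded}, those of $T|_{V_0}$ have modulus at most one, so they are roots of unity by Kronecker's theorem. The same lemma excludes non-trivial Jordan blocks, so $T|_{V_0}$ has finite order. On the polarizable Hodge structure $V/V_0$, $T$ is an automorphism with integral characteristic polynomial. It therefore maps some lattice into itself, which gives $A$ and $f$. This proves (1).

For (2), we replace $\gamma$ by a power acting trivially on $V_0$ and on the cup products. If $a\in F^1$ is an eigenvector with eigenvalue $\lambda$, then $|\lambda|^2=1$ by Lemma \ref{cup}. By \eqref{dec} and Kronecker's theorem, all eigenvalues of $T$ are roots of unity, and we may assume that $T$ is unipotent. If $T$ is not the identity, there are $a,b\in F^1$ with $a\neq0$, $Ta=a$ and $Tb=b+a$. The invariance of $b\cup\bar a$ gives $a\cup\bar a=0$, contradicting Lemma \ref{cup}.
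\end{proof}

\section{LCK manifolds associated to \'etale endomorphisms}

We now turn to the converse construction.

\begin{theorem}\label{thmB}
Let $Y$ be a connected projective manifold of dimension $d\geq1$ and let $f:Y\to Y$ be an unramified holomorphic covering. There is a compact complex manifold $X$ with a shell $\Sigma$ such that:
\begin{enumerate}
\item $X$ has an LCK metric whose Lee class is a non-zero multiple of the class dual to $\Sigma$;
\item $\pi_1(X)\cong\langle\,\pi_1(Y),\gamma\mid\gamma x\gamma^{-1}=f_*(x)\text{ for }x\in\pi_1(Y)\,\rangle$;
\item the monodromy of $\Sigma$ is $(H^1(Y,\QQ),f^*)$.
\end{enumerate}
One can take $\dim X=2d+2$, and $\dim X=d+2$ if $f$ is an automorphism.
\end{theorem}

If $\NN$ is a direct sum of negative line bundles on $Y$, then $S(\NN):=\operatorname{Spec}H^0(\NN,\OO)$ is a normal affine variety. It is obtained from $\NN$ by contracting the zero section to a point, the \emph{vertex}. Let $\NN'$ be another such bundle, and let $G:(\NN',Y)\to(\NN,Y)$ be a germ of holomorphic map along the zero section. We say that $G$ is a \emph{chart} if the induced germ $S(\NN')\to S(\NN)$ lifts to an isomorphism onto the germ, at some point, of the normalized blow-up of an ideal of $S(\NN)$ whose zero set is the vertex.

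Fix an ample line bundle $L$ such that $f^*L$ is very ample. Choose $m\geq1$ and $\iota\in H^0(Y,f^*L)^{m}$ so that
\[
Y\rightarrow L^{\oplus m},\qquad x\mapsto(f(x),\iota(x))
\]
is injective. If $f$ is an automorphism, we take $m=1$ and $\iota=0$. In general, the pairs $x\neq x'$ with $f(x)=f(x')$ form a variety of dimension $d$, so a generic choice with $m=d+1$ works. We put
\[
\EE:=L^{-2}\oplus(L^{-1})^{\oplus m}.
\]
We will go from $\EE$ to itself through two charts. The first one separates the branches of $f$, as in Smale's solenoid, and uses the classical device of blowing up an ample divisor of a subvariety in order to contract the latter.

\begin{lemma}\label{chart1}
There are a sum $\NN$ of $m+1$ negative line bundles and a chart $G_1:(\NN,Y)\to(\EE,Y)$ with $G_1|_Y=f$.
\end{lemma}
\begin{proof}
Let $\PP$ be the bundle of lines in $\EE$ and let $\Lambda=\OO_\PP(1)$, which is ample. The blow-up $\tilde\EE$ of $\EE$ along $Y$ is the total space of $\Lambda^{-1}$, and $\OO(S(\EE))=\bigoplus_kH^0(\PP,\Lambda^k)$. The manifold $\tilde\EE$ contains the open set $L^{-2}\oplus L^{\oplus m}$, which is mapped to $\EE$ by $(t,z)\mapsto(t,tz)$. The map
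\begin{equation}\label{branch}
f^*L^{-2}\oplus(f^*L)^{\oplus m}\rightarrow\tilde\EE,\qquad(x;t,y)\mapsto(f(x);t,\iota(x)+y)
\end{equation}
is a local biholomorphism, injective on the zero section. It therefore identifies a neighborhood of $Y$ with a neighborhood of a submanifold $Z\subset\PP\subset\tilde\EE$. Note that $\Lambda|_Z=f^*L^2$.

Take $k$ large, and a section $\tau$ of $\Lambda^k$ which cuts a smooth divisor $\Delta$ on $Z$. Let $\mathfrak b$ be the ideal of $S(\EE)$ generated by $H^0(\PP,\Lambda^{k+1})$ and the sections of $\Lambda^k$ vanishing on $Z$, and let $\mathfrak a=(\tau)+\mathfrak b$. The zero set of $\mathfrak a$ is the vertex. Denoting by $I_Z$ and $I_\Delta$ the ideals of $Z$ and $\Delta$ in $\tilde\EE$, we have by global generation
\[
\mathfrak b\,\OO_{\tilde\EE}=I_Z(-k\PP),\qquad\mathfrak a\,\OO_{\tilde\EE}=I_\Delta(-k\PP).
\]
Hence the blow-up of $\tilde\EE$ along $\Delta$ maps properly and birationally onto the normalized blow-up $S'$ of $\mathfrak a$. The strict transform $Z'\cong Y$ of $Z$ is exactly the locus where $\tau$ generates $\mathfrak a$ and all the ratios $b/\tau$, $b\in\mathfrak b$, vanish. Being connected, $Z'$ is the whole fiber over a point $q'\in S'$. As $S'$ is normal, $\OO_{S',q'}$ is the ring of germs of holomorphic functions along $Z'$.

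By \eqref{branch}, a neighborhood of $Z'$ is isomorphic to a neighborhood of the zero section in
\[
\NN:=\big(f^*L^{-2}\oplus(f^*L)^{\oplus m}\big)\otimes\OO(-\Delta)=f^*L^{-2-2k}\oplus(f^*L^{1-2k})^{\oplus m}.
\]
So $(S',q')$ is isomorphic to the germ of $S(\NN)$ at its vertex, and the projection to $\EE$ is the required chart.
\end{proof}

The second chart restores the original polarization. This is where it is essential that the rank is at least two.

\begin{lemma}\label{chart2}
Let $\NN=N_0\oplus\ldots\oplus N_m$ be a sum of negative line bundles and let $e>0$. There is a chart $G_2:(\EE,Y)\to(\NN,Y)$ with $G_2|_Y=\mathrm{id}$ and $|G_2(v)|=O(|v|^e)$.
\end{lemma}
\begin{proof}
Choose a divisor $D_1$ in the linear system of a power of $L$ such that $L$ and all the $N_k$ are trivial on $Y\setminus D_1$. The bundle $(\det\NN)^{-1}$ is ample, so for some $b>0$ there is a non-zero section $\tau$ of $(\det\NN)^{-b}$ whose divisor $D$ contains $D_1$. The bundle $N_k\otimes L^w(-D)$ is trivial outside $D_1$. For all large $w$, it therefore has a section without zeros outside $D_1$. Thus, for all large $w$, $N_k\otimes L^w$ has a section whose zero set is exactly the support of $D$.

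Since $m\geq1$, there is a matrix $(A_{kl})\in\mathrm{SL}_{m+1}(\ZZ)$ with positive entries as large as we wish. If $v=(v_0,\ldots,v_m)\in\EE_x$, the monomial $\prod_lv_l^{A_{kl}}$ lies in $L_x^{-w_k}$ for a large integer $w_k$. Choose sections $s_k$ of $N_k\otimes L^{w_k}$ as above and define
\[
G_2(x;v)=\Big(x;\ s_0(x)\prod_lv_l^{A_{0l}},\ \ldots,\ s_m(x)\prod_lv_l^{A_{ml}}\Big).
\]
Let $R\subset R'$ be the rings of regular functions of $\NN$ and $\EE$, the inclusion being $G_2^*$, and let $\mathfrak m\subset R$ be the ideal of the vertex. Consider $h=\tau\cdot(y_0\cdots y_m)^b\in\mathfrak m$, where $y_k$ is the coordinate in $N_k$. On both $\EE$ and $\NN$, the set $\{h\neq0\}$ consists of the vectors over $Y\setminus D$ all of whose coordinates are non-zero. As $\det(A_{kl})=1$, $G_2$ is an isomorphism between these two sets, so $R[1/h]=R'[1/h]$. Moreover, $G_2$ maps $\{h=0\}$ into the zero section.

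Let $\xi_1,\ldots,\xi_r$ be generators of the algebra $R'$, and choose $c\geq1$ such that $h^c\xi_i\in\mathfrak m$ for all $i$. By the Nullstellensatz, $\mathfrak m^{c'}\subset h^cR'$ for some $c'$. The zero set of the ideal
\[
\mathfrak a=(h^c,h^c\xi_1,\ldots,h^c\xi_r)+\mathfrak m^{c'}\subset R
\]
is the vertex, and $R[\mathfrak a/h^c]=R'$. So the normal variety $S(\EE)$ is an affine open subset of the blow-up of $\mathfrak a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $S=S(\EE)$, with vertex $p$. We perform the normalized blow-up of Lemma \ref{chart1}, and then that of Lemma \ref{chart2} at the point $q'$. The resulting space has a point $q$ at which its germ is isomorphic to $(S,p)$. We resolve all its singularities except $q$ by further blow-ups. We obtain a modification $\pi:S^\sharp\to S$, which is an isomorphism over $S\setminus\{p\}$, and an isomorphism of germs
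\[
\sigma:(S,p)\rightarrow(S^\sharp,q).
\]
The space $S^\sharp$ is smooth outside $q$, and it has a $\pi$-ample Cartier divisor supported on $\pi^{-1}(p)$. The germ $g=\pi\circ\sigma$ is induced by $G_1\circ G_2$.

Let $\rho=\sum|\xi_i|^2$, where the $\xi_i$ are homogeneous generators of $\OO(S)$ of positive degree, and let $B_r=\{\rho<r\}$. If $e$ exceeds the degrees of the $\xi_i$, then $\rho\circ g\leq\rho/2$ near $p$. For small $r$ we have therefore $\sigma(\overline B_r)\subset\pi^{-1}(\overline B_{r/2})$. We define $X$ by gluing the two boundary components of
\[
C=\pi^{-1}(\overline B_r)\setminus\sigma(B_r)
\]
through $\sigma\circ\pi$. It is a compact complex manifold of dimension $d+m+1$, and $\Sigma=\partial B_r$ is a shell.

For (1) we follow Brunella \cite{br}. Adding a large multiple of $dd^c(\rho\circ\pi)$ to a curvature form of the $\pi$-ample divisor, we get a \Ka\ form $\omega$ near $\pi^{-1}(p)$ which has a global potential outside $\pi^{-1}(p)$. Let $\psi$ be a local potential of $\omega$ at $q$, and let $\eta$ be a cut-off function equal to $1$ near $q$. We replace $\psi$ by the regularized maximum of
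\[
\psi+\epsilon\eta\log(\rho\circ\sigma^{-1})\quad\text{and}\quad\rho\circ\sigma^{-1}-c,
\]
with $\epsilon$ small and $c$ large. This changes $\psi$ only on a compact neighborhood of $q$, and now $\sigma^*\omega=dd^c\rho$ near $p$. We choose $r$ so small that this equality holds on a neighborhood of $\overline B_r$. Over $\{2r/3\leq\rho\leq r\}$ we still have $\omega=dd^c\psi'$, and we replace $\psi'$ by the regularized maximum of $\psi'$ and $\chi\cdot(\rho-3r/4)$, for a large constant $\chi>1$. The resulting \Ka\ form on $C$ equals $\chi\,dd^c\rho$ near one boundary component and $dd^c\rho$ near the other. It extends to a \Ka\ form on $\hat X$ with $\gamma^*\omega=\chi^{-1}\omega$, which proves (1).

The shell is an $S^{2m+1}$-bundle over $Y$, so $\pi_1(\Sigma)=\pi_1(Y)$. Let $C^+$ be obtained from $\pi^{-1}(\overline B_r)$ by resolving $q$ through $\EE\to S$. Then $C$ is a deformation retract of $C^+\setminus Y$, and $Y$ has complex codimension at least two, so $\pi_1(C)=\pi_1(C^+)$. Now $C^+$ and $\{\rho\leq r\}\subset\EE$ are two resolutions of $\overline B_r$. The bimeromorphic map between them induces an isomorphism $\pi_1(C^+)\cong\pi_1(Y)$. This map is the identity on $\Sigma_+$, and it equals $G_1\circ G_2$ near $Y\subset C^+$. Hence the inclusions of $\Sigma_+$ and $\Sigma_-$ in $C$ induce the identity and $f_*$ respectively, and (2) follows from van Kampen's theorem. Finally, (3) follows from Lemma \ref{inv}, since $f^*$ is invertible on $H^1(Y,\QQ)$.
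\end{proof}

\section{Twisted cohomology of manifolds with a shell}

We can now give the list of all monodromies without eigenvalues $\pm1$.

\begin{theorem}\label{thmC}
Let $T$ be an automorphism of a finite dimensional rational vector space $V$, without eigenvalues $\pm1$. The following are equivalent:
\begin{enumerate}
\item $(V,T)$ is the monodromy of a shell in a compact complex manifold;
\item $(V,T)$ is the monodromy of a shell in an LCK manifold whose Lee class is a non-zero multiple of the class dual to the shell;
\item every eigenvalue $\lambda$ of $T$ is an algebraic integer, and if $\QQ(\lambda)$ contains no CM field, then $T$ has an even number of Jordan blocks of each size with eigenvalue $\lambda$.
\end{enumerate}
In particular, given $\lambda\in\CC^*\setminus\{\pm1\}$ and $b>0$, there is a manifold with a shell such that $\dim H^1(X,\lambda)=b$ if and only if $\lambda$ is an algebraic integer and either $b$ is even or $\QQ(\lambda)$ contains a CM field.
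\end{theorem}

The link with CM fields is the following consequence of Albert's classification.

\begin{lemma}\label{albert}
Let $T$ be an automorphism of $V$. There is a $T$-invariant polarizable Hodge structure of type $(1,0)+(0,1)$ on $V$ if and only if the Jordan blocks of $T$ satisfy the parity condition in Theorem \ref{thmC}(3).
\end{lemma}
\begin{proof}
Assume that there is such a structure. Let $\lambda$ be an eigenvalue with minimal polynomial $q$, such that $K=\QQ(\lambda)$ contains no CM field. The space $\ker q(T)^j/\ker q(T)^{j-1}$ is of the form $H^1(A,\QQ)$, for an abelian variety $A$. The field $K$ acts on it by morphisms of Hodge structures, and its dimension $r$ over $K$ is the number of Jordan blocks of $\lambda$ of size at least $j$. We must show that $r$ is even.

For an embedding $\sigma:K\to\CC$, let $m(\sigma)$ be its multiplicity in $H^{1,0}(A)$, so that $m(\sigma)+m(\overline\sigma)=r$. Let $\QQ^{\rm cm}\subset\CC$ be the compositum of all CM fields. It is Galois over $\QQ$, and its subfields of finite degree are exactly the totally real and the CM fields. The center of the semisimple algebra $\operatorname{End}(A)\otimes\QQ$ is a product of such fields \cite[\S21]{mu}. So the characters of the complex representations of this algebra take values in $\QQ^{\rm cm}$, and in particular
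\[
\sum_\sigma m(\sigma)\sigma(x)\in\QQ^{\rm cm}\qquad\text{for all }x\in K.
\]
By linear independence of the embeddings, the function $m$ is invariant under $\operatorname{Gal}(\overline\QQ/\QQ^{\rm cm})$. By hypothesis, $\sigma(K)\cap\QQ^{\rm cm}$ is totally real, so $\sigma$ and $\overline\sigma$ lie in the same orbit of this group. Hence $r=2m(\sigma)$.

For the converse, it is enough to treat the modules $R=\QQ[t]/(q^j)$, when $K=\QQ[t]/(q)$ contains a CM field $K'$, and $R\oplus R$ for an arbitrary irreducible $q$. In the first case, $R$ contains a copy of $K$ by Hensel's lemma. So it is a $K'$-vector space on which $t$ acts linearly. Choose an abelian variety $B$ with complex multiplication by $K'$. Then $R\cong R\otimes_{K'}H^1(B,\QQ)$ has the required structure. In the second case, we write $R\oplus R\cong R\otimes_\QQ H^1(B,\QQ)$ for an elliptic curve $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
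Clearly (2) implies (1). Assume (1). By Theorem \ref{thmA}, the eigenvalues are algebraic integers. A root of unity other than $\pm1$ generates a CM field, so the eigenvalues concerned by the parity condition do not occur in $V_0$. Lemma \ref{albert}, applied to $V/V_0$, gives (3).

Assume (3). Then $T$ maps some lattice into itself, so by Lemma \ref{albert} we have $(V,T)\cong(H^1(A,\QQ),f^*)$ for an isogeny $f$ of an abelian variety $A$. Isogenies are unramified, and Theorem \ref{thmB} gives (2). If $V=0$, we use a Hopf manifold instead. The last assertion follows from \eqref{wang}, since the proof of necessity treats each eigenvalue $\lambda\neq\pm1$ separately.
\end{proof}

\section{Applications and Examples}

Our first application is an integral form of Theorem \ref{thmC}. For an integer $d\times d$ matrix $B$ with $\det B\neq0$, let
\[
\Gamma_B=\langle\,\ZZ^d,\gamma\mid\gamma x\gamma^{-1}=Bx\,\rangle .
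\]

\begin{corollary}\label{metab}
Suppose that $B$ has no eigenvalue $\pm1$. Then $\Gamma_B$ is the fundamental group of a manifold with a shell if and only if $B$ satisfies the parity condition of Theorem \ref{thmC}(3). In this case, the manifold can be chosen LCK.
\end{corollary}
\begin{proof}
As $b_1(\Gamma_B)=1$, the monodromy of a shell in a manifold with this group is conjugate to $B$ or to $B^{-1}$. So the condition is necessary. If it holds, Lemma \ref{albert} makes $\RR^d/\ZZ^d$ into an abelian variety on which $B$ is an isogeny, and we apply Theorem \ref{thmB}.
\end{proof}

For instance, the group of an Inoue surface of type $\mathcal S^0$ has a simple real eigenvalue. It is thus not the group of a manifold with a shell, in any dimension $n\geq3$.

\begin{example}\label{ex}
Let $K$ be a number field, $u$ a unit of $O_K$ and $A$ an elliptic curve. Theorem \ref{thmB}, applied to the automorphism $u$ of $A\otimes_\ZZ O_K$, gives an LCK manifold of dimension $[K:\QQ]+2$ with fundamental group $(O_K\oplus O_K)\rtimes_u\ZZ$. Its twisted cohomology is non-zero in degree one at every conjugate of $u$. Unlike the case of OT manifolds \cite{dv}, there is no condition on the signature of $K$.

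Next, let $f$ be the multiplication by $2$ on $A$. We get an LCK fourfold $X$ with
\[
\pi_1(X)=\ZZ[1/2]^2\rtimes\ZZ,\qquad\dim H^1(X,2)=2,\qquad H^1(X,1/2)=0 .
\]
This group is solvable and not polycyclic, so it is not the group of an OT or Kato manifold. It has $b_1=1$, and the kernel of its projection to $\ZZ$ is not finitely generated. So it is not the group of a compact manifold fibering over the circle, such as an LCK manifold with potential. Hence $X$ is neither bimeromorphic nor homotopy equivalent to a member of any of these three families.
\end{example}

For our last application we need a non-abelian version of Lemma \ref{inv}.

\begin{lemma}\label{asc}
Let $\Pi\subset\pi_1(\hat X)$ be the image of $\pi_1(\Sigma)$. For a suitable lift of $\gamma$ to $\pi_1(X)$, the group $\pi_1(\hat X)$ is the increasing union of the conjugates of $\Pi$ by the powers of $\gamma$.
\end{lemma}
\begin{proof}
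It suffices to show that a loop in $C$ based on $\Sigma_+$ is homotopic in $\hat X$ to a loop in $\Sigma_+$. After a small perturbation, its image in $S$ avoids $P$ and all the finite sets $P_j$ of \eqref{tower}. By Lemma \ref{top}(2), this image can be deformed into $\Sigma$ within $S\setminus P$, and a generic homotopy also avoids the countable set $\bigcup P_j$. The homotopy is compact and misses $p$, so it misses $g^j(S)$ for large $j$. It then lifts through \eqref{tower} to $C\cup\ldots\cup\gamma^{j-1}C$.
\end{proof}

\begin{theorem}\label{thmD}
For a closed orientable $3$-manifold $M$, the following are equivalent:
\begin{enumerate}
\item $\pi_1(M)$ is the fundamental group of a compact complex manifold with a shell;
\item $\pi_1(M)$ is the fundamental group of an LCK threefold with a shell;
\item $M$ is the mapping torus of a periodic diffeomorphism of a closed orientable surface.
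\end{enumerate}
In particular, the group of a closed hyperbolic $3$-manifold never occurs.
\end{theorem}
\begin{proof}
An orientation preserving periodic diffeomorphism is holomorphic for some complex structure on the surface. So (3) implies (2) by Theorem \ref{thmB}, and (2) clearly implies (1).

Assume that $\pi_1(X)\cong\pi_1(M)$ for a manifold $X$ with a shell. By Lemma \ref{asc}, this group is an ascending HNN extension of the finitely generated group $\Pi$. So the class dual to $\Sigma$, or its opposite, lies in the Bieri-Neumann-Strebel invariant. For $3$-manifold groups this invariant is symmetric, and therefore $\pi_1(\hat X)$ is finitely generated \cite{bns}. It follows that $\Pi=\pi_1(\hat X)$. By Stallings' theorem \cite{st} and the Poincar\'e conjecture, $M$ is the mapping torus of a diffeomorphism $\psi$ of a closed orientable surface $R$ with $\pi_1(R)=\pi_1(\hat X)$. We may assume that $R$ has positive genus.

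The classifying map $\hat X\to R$ is an isomorphism on $H^1$, and $\psi$ acts trivially on $H^2(R,\QQ)$. By Theorem \ref{thmA}(2), $\psi$ has finite order on $H^1(R,\QQ)$. This settles the case of genus one. Now let $\psi'$ be a lift of a power of $\psi$ to a finite connected covering $R'$ of $R$. The mapping torus of $\psi'$ corresponds to a finite covering $X'$ of $X$. Since $\Pi=\pi_1(\hat X)$, the preimage of $\Sigma$ in the covering of $\hat X$ defined by $\pi_1(R')$ is connected. It projects to a shell of $X'$, to which the same argument applies. Thus:
\begin{equation}\label{virt}
\text{every such }\psi'\text{ has finite order on }H_1(R',\QQ).
\end{equation}
A theorem of Y.~Liu \cite{liu} states that if the Nielsen-Thurston decomposition of $\psi$ has a pseudo-Anosov piece, then some lift of $\psi$ to a finite covering has a homological eigenvalue of modulus greater than one. Hence a power of $\psi$ is isotopic to a product of non-zero powers of Dehn twists along a system of disjoint, essential, pairwise non-isotopic curves. We claim that this system is empty.

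Suppose that it is not. The pieces of its complement have non-abelian free groups, in which the boundary subgroups have infinite index. Cyclic subgroups of $\pi_1(R)$ are separable \cite{sc}, so there is a finite regular covering $R'$ in which every piece has at least four boundary circles. A power of $\psi$ lifts to a product $\psi'$ of Dehn twists along all the lifted curves, with exponents $n_e\neq0$. These curves are the edges $e$ of the dual graph $\mathcal G$ of the decomposition of $R'$. All its vertices have valence at least four, so $b_1(\mathcal G)$ exceeds half the number of edges.

The coefficients $x\mapsto x_e$ span the dual of $H_1(\mathcal G,\QQ)$. Hence, for some edge $e$, the form $x_e$ is non-zero and different from $\pm x_{e'}$ for all $e'\neq e$. This edge belongs to no cut of $\mathcal G$ with one or two edges. By Menger's theorem, there are two cycles $x,y$ through $e$ with no other edge in common. Lifting them to $H_1(R',\ZZ)$, we find the intersection number
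\[
(\psi'_*x-x)\cdot y=\pm\sum_{e'}n_{e'}x_{e'}y_{e'}=\pm n_e\neq0 .
\]
So $\psi'_*$ is unipotent and non-trivial, which contradicts \eqref{virt}. Therefore the mapping class of $\psi$ has finite order, and by Nielsen's theorem it contains a periodic diffeomorphism.
\end{proof}

\begin{remark}
Two points remain open. First, at the eigenvalues $\pm1$, the decomposition \eqref{dec} shows that the Jordan blocks of size at least two come in pairs, but we have not determined the possible numbers of blocks of size one. Second, the Inoue surfaces show that the parity condition of Theorem \ref{thmC} can fail for LCK surfaces. We do not know whether it holds for every LCK manifold of dimension at least three whose Lee class is proportional to an integral class.
\end{remark}

\end{document}
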